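\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}

\begin{document}

\title[Zeroes of polynomials on analytic hypersurfaces]{Zeroes of polynomials on analytic hypersurfaces: pathologies from Baire's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Lerario and Natarajan proved that any sequence $\{Z_d\}$ of smooth compact hypersurfaces in $\R^{n-1}$ can be realized, for infinitely many $d$, by polynomials of degree $d$ on a single definable hypersurface $\Gamma\subset\RP^n$. We give a short proof. A generic analytic radial graph over the sphere has this property, for the same reason that a generic real number is a Liouville number. The argument needs no inductive construction, no cutting and gluing of $\Gamma$, and no perturbation to achieve transversality. It also makes $\Gamma$ real analytic and, for $n\geq 3$, realizes $Z_d$ as the entire intersection.

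We also give a short proof of their companion theorem, that such polynomials have small Kostlan measure, using only the area formula and the Morse inequalities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pathologies exist}
By B\'ezout's theorem, a fixed real algebraic curve in the plane has $O(d)$ transversal intersections with a curve of degree $d$. If the fixed curve is only definable in an o-minimal structure, the number of intersections is still bounded in terms of $d$. However, Gwo\'zdziewicz, Kurdyka and Parusi\'nski \cite{GKP} showed that the bound can exceed any prescribed sequence infinitely often. (Conditions under which it is polynomial are studied in \cite{CY,Rainer}.)

Basu, Lerario and Natarajan \cite[Theorem 1]{BLN} extended this to every dimension and prescribed the topology of the intersection. Our main purpose is to give a simpler proof of their theorem, in the slightly stronger form below.

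Throughout, $n\geq2$, hypersurfaces have no boundary, and $Z(p)$ is the zero set of $p$. We write $(X,M)\sim(Y,N)$ if some diffeomorphism $M\to N$ takes $X$ onto $Y$. Recall that $\R_{\mathrm{an}}$, the real field expanded by restricted analytic functions, is o-minimal \cite{Dries}.

\begin{theorem}[Pathologies exist]\label{thm:exist}
For each $d\in\N$ let $Z_d\subset\R^{n-1}$ be a smooth compact hypersurface. Then there are a compact real analytic hypersurface $\Gamma\subset\RP^n$ definable in $\R_{\mathrm{an}}$, an open disk $D\subset\Gamma$, and homogeneous polynomials $p_m$ of degrees $d_1<d_2<\cdots$, such that each $Z(p_m)$ is transversal to $\Gamma$ and
\[
(Z(p_m)\cap D,\,D)\sim(Z_{d_m},\,\R^{n-1}).
\]
If $n\geq3$, then moreover $Z(p_m)\cap\Gamma\subset D$.
\end{theorem}

\begin{remark}[Comparison with the original proof]
The only earlier proof we know is that of \cite{BLN}. It builds a power series block by block, choosing degrees, vanishing orders and coefficients inductively so that each block dominates all later ones. The sum is then cut off, its graph is extended to a compact definable hypersurface of class $C^k$, and the polynomials are perturbed to become transversal to the added part.

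We keep the underlying idea of \cite{GKP,BLN}: a polynomial equation can cancel the polynomial part of a function and expose a small remainder of any shape. The steps just listed all disappear. The induction and its tail estimates are replaced by the remark that a certain set is open and dense, as in the classical category argument for Liouville numbers \cite[Chapter 2]{Oxtoby}. The cut-off, the extension and the perturbation are unnecessary because we use graphs over a whole sphere, which the product \eqref{eq:product} makes possible.
\end{remark}

\subsection{Pathologies have small measure}
A \emph{Kostlan polynomial} of degree $d\geq1$ is a random form in $n+1$ variables whose coefficients are independent centered Gaussians, the coefficient of $x^\alpha$ having variance $\binom d\alpha$. Let $b_k$ be the $k$-th Betti number over any fixed field, and let $b=\sum_kb_k$. The second result of \cite{BLN} is the following.

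\begin{theorem}\label{thm:rare}
For every compact $C^2$ hypersurface $\Gamma\subset\RP^n$ there is a constant $c_\Gamma$ such that a Kostlan polynomial $p$ of any degree $d$ satisfies
\[
\PP\{b_k(\Gamma\cap Z(p))\geq td^{n-1}\}\leq\frac{c_\Gamma}{t\,d^{\frac{n-1}2}}
\qquad\text{for all $k$ and all $t>0$.}
\]
\end{theorem}

As in \cite{BLN}, the two theorems combine to show that the pathological polynomials have positive but small measure.

\begin{corollary}\label{cor}
In Theorem \ref{thm:exist}, suppose that $b_k(Z_d)\geq a_d>0$ for all $d$. Then a Kostlan polynomial $p$ of degree $d_m$ satisfies
\[
0<\PP\{b_k(\Gamma\cap Z(p))\geq a_{d_m}\}\leq c_\Gamma\, d_m^{\frac{n-1}2}/a_{d_m}.
\]
\end{corollary}

\begin{remark}
Following Gayet and Welschinger \cite{GW}, the proof of Theorem \ref{thm:rare} in \cite{BLN} counts the critical points of an auxiliary Morse function on $\Gamma\cap Z(p)$. This requires the Kac--Rice formula in an adapted frame and a random matrix computation. It gives an exact asymptotic for that count, which the theorem does not need and which we do not reprove.

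We count the critical points of $p$ itself on $\Gamma$. The integral formula for their expected number goes back to Chern and Lashof \cite{CL}. It was applied to random functions by Nicolaescu \cite{Nicolaescu}, and we derive it below in the case we need. Viewing $p$ as a random linear function on the Veronese variety is the approach of Edelman and Kostlan \cite{EK}. For related bounds of square-root type see \cite{LS}.
\end{remark}

\section{Generic radial graphs: proof of Theorem \ref{thm:exist}}

\subsection{Standard facts}
Let $S\subset\R^n$ be the unit sphere, and put $\|f\|_{C^1}=\max_S(|f|+|\nabla f|)$ for smooth $f:S\to\R$. Fix an open hemisphere $H\subset S$ and identify it with $\R^{n-1}$ by a diffeomorphism.

Let $Z\subset H$ be a smooth compact hypersurface. Put $Z^+=Z$, unless $n=2$ and $Z$ has an odd number of points, in which case add to $Z$ one point outside $\overline H$. We say that a smooth function $f:S\to\R$ has \emph{type $Z$} if $0$ is a regular value of $f$ and some diffeomorphism of $S$ preserving $H$ takes $Z(f)$ onto $Z^+$. Multiplying $f$ by a smooth positive function does not change its type.

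The next lemma consists of Thom's isotopy lemma and Seifert's approximation theorem \cite{Seifert}, both also used in \cite{BLN}. We include the usual proofs.

\begin{lemma}\label{lem}
The functions of type $Z$ form a $C^1$-open subset of $C^\infty(S)$, and this subset contains the restriction of a polynomial.
\end{lemma}

\begin{proof}
Let $f$ have type $Z$. If $\|h\|_{C^1}$ is small, then for $0\leq t\leq1$ the function $f_t=f+th$ has $0$ as a regular value and has no zero on $\partial H$. Consider the time-dependent vector field $X_t=-h\nabla f_t/|\nabla f_t|^2$ near the compact set $\{(u,t):f_t(u)=0\}$, and extend it to $S$ so that it vanishes near $\partial H$. Near that set we have $\partial_tf_t+df_t(X_t)=0$. Hence the flow takes $Z(f)$ onto $Z(f+h)$, and it preserves $H$. This proves openness.

Some smooth function has type $Z$. For $n=2$ this holds because $Z^+$ has an even number of points. For $n\geq3$, each component of $Z$ separates $S$ by the Jordan--Brouwer theorem, so it is the regular zero set of a smooth function, and we multiply these functions. By Weierstrass' theorem polynomials are $C^1$-dense in $C^\infty(S)$, so one of them has type $Z$.
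\end{proof}

\subsection{The category argument}
Let $B$ be the Banach space of real power series $g=\sum_\alpha g_\alpha x^\alpha$ in $n$ variables with
\[
\|g\|=\sum_\alpha 2^{|\alpha|}|g_\alpha|<\infty .
\]
Polynomials are dense in $B$, and every $g\in B$ is analytic on $(-2,2)^n$. Since $\|x^\alpha\|_{C^1}\leq1+|\alpha|\leq2^{|\alpha|}$, we have $\|g\|_{C^1}\leq\|g\|$. In particular
\[
\Omega=\{g\in B: g>0\text{ on }S\}
\]
is a nonempty open subset of $B$.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
For $N\geq2$ let $U_N$ be the set of $g\in\Omega$ for which there are a polynomial $P\in\Omega$ and an integer $d\geq\max(N,2\deg P)$ such that
\begin{equation}\label{eq:type}
g-P\ \text{ has type }Z_d .
\end{equation}
By Lemma \ref{lem}, $U_N$ is open. It is also dense in $\Omega$. Indeed, given a polynomial $P\in\Omega$, set $d=\max(N,2\deg P)$ and take a polynomial $q$ of type $Z_d$. Then $P+\varepsilon q\in U_N$ for all small $\varepsilon>0$. By Baire's theorem we can fix $g\in\bigcap_NU_N$.

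Define
\[
\Gamma=\{[u:g(u)]:u\in S\}\subset\RP^n,\qquad D=\{[u:g(u)]:u\in H\}.
\]
In the affine chart where the last coordinate is $1$, the set $\Gamma$ is the radial graph $\{u/g(u):u\in S\}$. So it is an analytic hypersurface, diffeomorphic to $S$ and definable in $\R_{\mathrm{an}}$, and $D$ is an open disk.

Let $(P,d)$ be as in \eqref{eq:type}, and put $e=\lfloor d/2\rfloor$. The polynomial
\begin{equation}\label{eq:product}
R(x,y)=\bigl(y-P(x)\bigr)\bigl(y+P(-x)\bigr),\qquad (x,y)\in\R^n\times\R,
\end{equation}
has degree at most $2e$ and satisfies $R(-x,-y)=R(x,y)$. Thus $R=\sum_{j=0}^eR_{2j}$, with $R_{2j}$ homogeneous of degree $2j$. The form
\[
p(x,y)=y^{d-2e}\sum_{j=0}^e|x|^{2(e-j)}R_{2j}(x,y)
\]
has degree $d$, and for $u\in S$
\[
p(u,g(u))=\underbrace{g(u)^{d-2e}\bigl(g(u)+P(-u)\bigr)}_{>0}\,\bigl(g(u)-P(u)\bigr).
\]
By \eqref{eq:type} this function has type $Z_d$. Hence $Z(p)$ is transversal to $\Gamma$, we have $(Z(p)\cap D,D)\sim(Z_d,\R^{n-1})$, and $Z(p)\cap\Gamma\subset D$ when $n\geq3$. Since $g$ lies in every $U_N$, this happens for infinitely many $d$.
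\end{proof}

\section{Expected Betti numbers: proof of Theorem \ref{thm:rare}}

Theorem \ref{thm:rare} will follow from a count of critical points (Proposition \ref{prop:crit}), its consequence for Betti numbers (Proposition \ref{prop:betti}), and Markov's inequality.

Put $r=n-1$ and give $\RP^n$ the metric induced by the unit sphere $S^n$. Let $|\Gamma|$ be the volume of $\Gamma$, and let $\kappa$ be the largest absolute value of its principal curvatures. Evaluating a form $p$ at unit vectors gives a function on $\Gamma$ that is locally defined up to sign. Its critical points, and their nondegeneracy, are therefore well defined. Let $\mu(p)$ be their number.

\begin{proposition}\label{prop:crit}
Let $p$ be a Kostlan polynomial of degree $d$. Almost surely, all critical points of $p|_\Gamma$ are nondegenerate and lie outside $Z(p)$. Moreover
\[
\EE\,\mu(p)\leq c_n|\Gamma|\,(3d+\kappa^2)^{r/2},
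\]
where $c_n=(2\pi)^{-r/2}\,r!\,\EE|\zeta|^r$ and $\zeta$ is a standard Gaussian variable.
\end{proposition}

\begin{proof}
Write $p(x)=\langle\xi,x^{\otimes d}\rangle$, where $\xi$ is a standard Gaussian vector in the Euclidean space $E=(\R^{n+1})^{\otimes d}$. This is the Kostlan distribution, because the coefficient of $x^\alpha$ is a sum of $\binom d\alpha$ coordinates of $\xi$, and different monomials use different coordinates.

Let $\varphi(t)\in S^n$ be a local $C^2$ parametrization of a lift of $\Gamma$, and put $v=\varphi^{\otimes d}$, so that $p\circ\varphi=\langle\xi,v\rangle$. Subscripts $i,j$ on $\varphi$ and $v$ denote partial derivatives. Let $G=(\langle\varphi_i,\varphi_j\rangle)$. Since $\varphi_i\perp\varphi$, we have $v_i\perp v$ and $(\langle v_i,v_j\rangle)=d\cdot G$.

The point $t$ is critical exactly when $\xi$ lies in $N_t=\{v_1(t),\dots,v_r(t)\}^\perp$. Choose locally a $C^1$ orthonormal frame $e_a(t)$ of $N_t$, and put $\Phi(t,s)=\sum_as_ae_a(t)$. Then the critical points in our chart correspond bijectively to the points of $\Phi^{-1}(\xi)$. We have $\partial_{s_a}\Phi=e_a$, and differentiating $\langle\Phi,v_j\rangle=0$ gives $\langle\partial_{t_i}\Phi,v_j\rangle=-\langle\Phi,v_{ij}\rangle$. Therefore
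\[
|\det D\Phi|=\frac{|\det(\langle\Phi,v_{ij}\rangle)|}{\sqrt{d^r\det G}}.
\]
Let $\gamma$ be the density of $\xi$. The area formula \cite[3.2.5]{Federer} states that for every Borel set $A$
\[
\EE\,\#\bigl(A\cap\Phi^{-1}(\xi)\bigr)=\int_A\gamma(\Phi)\,|\det D\Phi|\,dt\,ds .
\]
Degenerate critical points correspond to $A=\{\det D\Phi=0\}$. Critical points on $Z(p)$ correspond to $A=\{\langle\Phi,v\rangle=0\}$, which is a null set because $0\neq v(t)\in N_t$. In both cases the integral vanishes, which proves the first assertion.

Now integrate over all $s$, and sum over a partition of $\Gamma$ into Borel subsets of charts. With $\eta$ a standard Gaussian vector in $N_t$, we get
\begin{equation}\label{eq:CL}
\EE\,\mu(p)=(2\pi d)^{-r/2}\int_\Gamma\frac{\EE\,|\det(\langle\eta,v_{ij}\rangle)|}{\det G}\,d\mathrm{vol}.
\end{equation}

To bound the integrand at a given point, change $t$ linearly so that $G$ is the identity there. Then $\varphi_{ij}=-\delta_{ij}\varphi+w_{ij}$ modulo $\varphi_1,\dots,\varphi_r$, where $w_{ij}$ is the second fundamental form. In particular $w_{ij}\perp\varphi$ and $|w_{ij}|\leq\kappa$. By the Leibniz rule, modulo $v_1,\dots,v_r$ the tensor $v_{ij}$ is the sum of:
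\begin{itemize}
\item the tensor $-d\,\delta_{ij}v$;
\item $d$ tensors of norm at most $\kappa$, with $w_{ij}$ in one slot;
\item $\binom d2$ tensors of norm at most $2$, with $\varphi_i\otimes\varphi_j+\varphi_j\otimes\varphi_i$ in two slots.
\end{itemize}
The remaining slots contain $\varphi$, so all these tensors are mutually orthogonal. Hence $\langle\eta,v_{ij}\rangle$ is a centered Gaussian variable of variance at most
\[
d^2+d\kappa^2+2d(d-1)\leq d(3d+\kappa^2).
\]
Apply H\"older's inequality to each of the $r!$ terms of the determinant. The integrand in \eqref{eq:CL} is then at most $r!\,\EE|\zeta|^r\,d^{r/2}(3d+\kappa^2)^{r/2}$, as required.
\end{proof}

We use the Morse inequalities in the following form \cite[Chapter 8]{MW}. Let $h$ be a $C^2$ function on a compact $C^2$ manifold $M$, and let $\varepsilon$ be a regular value. If $h$ has exactly $\mu$ critical points in $\{h>\varepsilon\}$, all nondegenerate, then $\sum_k\dim H_k(M,\{h\leq\varepsilon\})\leq\mu$.

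\begin{proposition}\label{prop:betti}
A Kostlan polynomial $p$ of degree $d$ satisfies
\[
\EE\,b(\Gamma\cap Z(p))\leq b(\Gamma)+c_n|\Gamma|\,(3d+\kappa^2)^{\frac{n-1}2}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:crit} we may assume that the critical points of $p|_\Gamma$ are nondegenerate and lie outside $X=\Gamma\cap Z(p)$. In particular the intersection is transversal. Since $b(X)$ is locally constant on the open set of transversal $p$, it is measurable.

The function $h=p^2$ is globally defined on $\Gamma$. Its critical points outside $X$ are the $\mu(p)$ critical points of $p$, and they are nondegenerate. Choose $\varepsilon>0$ smaller than the values of $h$ at these points. Then $\{h\leq\varepsilon\}$ deformation retracts onto $X$: move each point $x$ along $\nabla p/|\nabla p|^2$ for time $-p(x)$, a rule that does not depend on the local sign of $p$. The Morse inequalities give $\sum_k\dim H_k(\Gamma,X)\leq\mu(p)$. The exact sequence
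\[
H_{k+1}(\Gamma,X)\to H_k(X)\to H_k(\Gamma)
\]
now yields $b(X)\leq b(\Gamma)+\mu(p)$, and we take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rare} and Corollary \ref{cor}]
By Proposition \ref{prop:betti},
\[
\EE\,b_k(\Gamma\cap Z(p))\leq c_\Gamma\, d^{\frac{n-1}2},\qquad\text{where}\quad c_\Gamma=b(\Gamma)+c_n|\Gamma|(3+\kappa^2)^{\frac{n-1}2}.
\]
Markov's inequality gives Theorem \ref{thm:rare} and the upper bound in Corollary \ref{cor}.

For the lower bound, let $g$ be as in the proof of Theorem \ref{thm:exist}. By Lemma \ref{lem}, the function $u\mapsto p(u,g(u))$ has type $Z_{d_m}$ for all forms $p$ in a neighborhood of $p_m$. For these $p$, the intersection $\Gamma\cap Z(p)$ contains a copy of $Z_{d_m}$ as a union of components. The neighborhood has positive Kostlan measure.
\end{proof}

\end{document}
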